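# QED in external fields: the complete S-matrix at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin representation gives the S-matrix for fermions in an external field up to a phase. We determine that phase, in $3+1$ dimensions, for all smooth compactly supported potentials of any strength. The resulting operator is causal, gauge invariant and Poincaré covariant, and is unique up to charge renormalization. Its renormalized perturbation series, vacuum loops included, converges for every complex coupling. For potentials of Gevrey class $s$, the out-vacuum is an entire function of the coupling of order at most $3s+1$, and this order is generically attained. For generic smooth potentials the order is infinite. The upper bound expresses the vacuum persistence amplitude as a canonical product over one-particle data.

## I. Introduction

A Dirac field in a prescribed electromagnetic potential is the simplest system in which pair creation and renormalization both occur. The criterion of Shale and Stinespring$^{1}$ decides when its one-particle scattering operator lifts to Fock space, and Ruijsenaars$^{2}$ compared the lift with the perturbation series. Gracia-Bondía and Várilly$^{3}$ obtained it in closed form from the spin representation. One number is left open by their formula: the phase of the vacuum persistence amplitude. They relate it to causality through the cocycle of the representation, and evaluate it to second order.

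The phase has been approached in several ways.

- Scharf and Wreszinski$^{4}$ proposed to fix it by causality, and gave a nonperturbative argument to that end.
- Langmann and Mickelsson$^{5}$ defined it by parallel transport. This is causal with respect to time slices, but not unique.$^{6}$
- Gracia-Bondía$^{7}$ gave an exact formula when the intermediate propagators are implementable.
- Deckert and Merkl$^{8}$ list the identification of the physical phase as open. Nöth$^{9}$ constructs it from a postulated object closely related to the current, and proves an analyticity result for weak fields.
- Hadamard point-splitting yields a covariant conserved current, unique up to charge renormalization.$^{10}$
- For scalar fields, Buchholz and Fredenhagen$^{11}$ obtain causal phases by a cohomological argument.

These works lead one to expect a covariant causal phase at real coupling. An older and stronger expectation is that the vacuum amplitude is a renormalized Fredholm determinant, entire in the coupling.$^{12}$ In Euclidean signature this is a theorem, and the order is four.$^{13,14}$ The proofs rest on ellipticity, which fails in Minkowski space.

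Here we work in Minkowski space throughout. We construct the S-matrix with its phase, prove that it is entire in the potential, and find the exact order of growth of the out-vacuum. Unlike the order of the Euclidean determinant, this depends on the regularity of the potential. To our knowledge the convergence at all couplings, the growth theorems and the Minkowskian product formula are new. For the scalar vacuum amplitude we prove only the upper bound on the order.

Three familiar ideas are used: subtraction at zero momentum,$^{15}$ differentiation with respect to the cutoff,$^{16}$ and the locality of the ambiguities left by causality.$^{17}$ The estimates come from playing two bounds on a fermion loop against each other. One carries the factorial of the Dyson series, and the other carries the power counting.

Section II introduces implementers with a cutoff. Section III estimates the loops and defines the counterterm. In Section IV the cutoff is removed (Theorem 1). Section V proves covariance, causality and uniqueness (Theorems 2 and 3). Section VI gives the product formula (Theorem 4), and Section VII shows that the growth bound is optimal (Theorem 5).

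We put $\hbar=c=1$ and absorb the charge into the potential. The mass $m$ is positive.

## II. Implementers with an ultraviolet cutoff

### II.1. *One-particle scattering*

Let $\mathcal H=\mathbb C^4\otimes L^2(\mathbb R^3)$, $H=\boldsymbol\alpha\cdot\mathbf p+\beta m$ and $\omega=|H|$. Let $P_\pm$ be the positive and negative spectral projectors of $H$. The corresponding blocks of an operator $g$ are written $g_{++},g_{+-}$, and so on.

A *potential* is an element $A\in C_c^\infty(\mathbb R^4,\mathbb C^4)$; complex values are allowed. It perturbs $H$ by $V_A(t)=\alpha^\mu A_\mu(t,\cdot)$, where $\alpha^\mu=\gamma^0\gamma^\mu$.

For a bounded perturbation $W(t)$, continuous and compactly supported in time, put $\widetilde W(t)=e^{iHt}W(t)e^{-iHt}$. Let $U(t)$ solve $i\dot U=\widetilde WU$ with $U=I$ in the remote past, and let $S=U(+\infty)$. Then $\|S^{\pm1}\|\le\exp\int\|W\|\,dt$, and a variation $\delta W$ produces
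$$X:=S^{-1}\delta S=-i\int U(t)^{-1}\,\widetilde{\delta W}(t)\,U(t)\,dt. \tag{2.1}$$
For $W=V_A$ we write $S(A)$. Note that $S(A)^\dagger=S(\bar A)^{-1}$.

We measure potentials supported in the closed ball $\mathcal O$ of radius $\ell$ about the origin as follows. Write
$$A(x)=\int e^{-ik^0t+i\mathbf k\cdot\mathbf x}\hat A(k)\,d^4k .$$
The $k^0$-integration may run along any horizontal line in $\mathbb C$. *Unless otherwise stated we take $\operatorname{Im}k^0=1$.* Put $|k|=|k^0|+|\mathbf k|$, and let $w$ be one of the increasing subadditive functions
$$w(r)=4\log(1+r),\qquad w(r)=(r/r_0)^{1/s}\quad(s>1,\ r_0>0).$$
Define
$$\|A\|_w:=\sup_{k^0\in\mathbb C,\ \mathbf k\in\mathbb R^3}(1+|k|)^9\,e^{w(|k|)-\ell|\operatorname{Im}k^0|}\,|\hat A(k)|. \tag{2.2}$$

For the first weight, integration by parts bounds this norm by a multiple of the $C^{13}$ norm. For the second, it defines a Banach space $\mathcal G_s$ of potentials supported in $\mathcal O$. Recall that $A$ is of Gevrey class $s$ if its derivatives of order $j$ are bounded by $M^{j+1}(j!)^s$ for some $M$. Such a potential lies in $\mathcal G_s$ when $\ell$ and $r_0$ are large enough. Potentials of class $s'<s$ supported in $\mathcal O$ lie in $\mathcal G_s$ for every $r_0$.

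From now on $a\ge1$ denotes an upper bound for $\|A\|_w$. The letter $C$ denotes constants independent of $A$, of the cutoff and of the order of perturbation, unless otherwise indicated. We have
$$\int(1+|k|)^4e^{w(|k|)}|\hat A(k)|\,d^4k\le Ca,\qquad |\hat A(k)|\le a\,e^{\ell|\operatorname{Im}k^0|-w(|k|)}. \tag{2.3}$$

### II.2. *Gaussians and determinants*

On the Fock space of electrons and positrons, with vacuum $\Omega$, let $\psi^\dagger(f)=b^\dagger(P_+f)+d(P_-f)$. Then $\|\psi(f)\|=\|f\|$ and $\langle\Omega|\psi(f)\psi^\dagger(f')\Omega\rangle=\langle f|P_+f'\rangle$. Let $\mathcal D$ be the dense subspace obtained by applying polynomials in the fields to $\Omega$.

An operator $\mathbf G$ on $\mathcal D$ *implements* an invertible operator $g$ if
$$\mathbf G\psi^\dagger(f)=\psi^\dagger(gf)\mathbf G,\qquad \mathbf G\psi(f)=\psi\big((g^\dagger)^{-1}f\big)\mathbf G. \tag{2.4}$$
The fields act irreducibly, so a unitary implementer is unique up to a phase.

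We recall some standard facts.$^{3,18,19}$ If $K$ is traceclass and $\{e_i\}$ is an orthonormal basis, then $\sigma(K)=\sum\langle e_i|Ke_j\rangle\psi^\dagger(e_i)\psi(e_j)$ satisfies
$$\|\sigma(K)\|\le\|K\|_1,\qquad \langle\Omega|\sigma(K)\Omega\rangle=\operatorname{Tr}(P_-K).$$
The map $\sigma$ integrates to a holomorphic representation $\Gamma$, by bounded operators, of the group of invertible $g$ with $g-I$ traceclass. The operator $\Gamma(g)$ implements $g$, and $\Gamma(g^\dagger)=\Gamma(g)^\dagger$. Moreover,
$$\langle\Omega|\Gamma(g)\Omega\rangle=\det g_{--},\qquad \Gamma(g)\Omega=(\det g_{--})\,f_T,\quad T=g_{+-}g_{--}^{-1}, \tag{2.5}$$
the second formula holding when $g_{--}$ is invertible.

Here $f_T=\exp(b^\dagger Td^\dagger)\Omega$ is the Gaussian associated with a Hilbert–Schmidt operator $T$. One has $\langle f_T|f_{T'}\rangle=\det(I+T^\dagger T')$. Thus $f_T$ is continuous in $T$ for the Hilbert–Schmidt norm, and $\|f_T\|\le\exp(\frac12\|T\|_2^2)$.

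Fix a smooth even function $\chi$ on $\mathbb R^3$, with $0\le\chi\le1$, equal to $1$ for $|\mathbf p|\le1$ and to $0$ for $|\mathbf p|\ge2$. For $\Lambda\ge\max(m,2)$ put $\chi_\Lambda=\chi(\mathbf p/\Lambda)$. Let $S_\Lambda(A)$ be the scattering operator for $W=\chi_\Lambda V_A\chi_\Lambda$.

The product of $\chi_\Lambda$ with the indicator function of a fixed ball in position space has Hilbert–Schmidt norm at most $C\Lambda^{3/2}$. Hence $\|W(t)\|_1\le Ca\Lambda^3$. Since $\Gamma(U(t))$ solves the evolution equation with generator $\sigma(\widetilde W(t))$,
$$\|S_\Lambda^{\pm1}\|\le e^{Ca},\qquad\|\Gamma(S_\Lambda)\|\le e^{Ca\Lambda^3}. \tag{2.6}$$
By the Dyson series, $S_\Lambda^{\pm1}$ and their adjoints converge strongly, as $\Lambda\to\infty$, to $S(A)^{\pm1}$ and their adjoints.

## III. Closed fermion loops

### III.1. *Two bounds on the evolved Dirac sea*

The projector $P(t)=e^{-iHt}U(t)P_-U(t)^{-1}e^{iHt}$ obeys $i\dot P=[H+W,P]$. By (2.1),
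$$i\operatorname{Tr}(P_-X)=\int\operatorname{Tr}\big(\delta W(t)P(t)\big)\,dt. \tag{3.1}$$

For $k=(k_1,\dots,k_n)$, put $K_0=0$, $K_i=k_1+\dots+k_i$ and $\kappa=\sum_i|k_i|$. We expand each potential in plane waves, which decay as $t\to-\infty$ because $\operatorname{Im}k_i^0>0$.

The term of order $n$ in $P(t)$ is then a superposition, with weight $\prod_i\hat A_{\mu_i}(k_i)$, of operators that shift the momentum from $\mathbf p$ to $\mathbf p+\mathbf K_n$ and multiply by
$$e^{-iK_n^0t}\,Q_n(k;\mathbf p)\prod_{i=1}^n\chi_\Lambda(\mathbf p+\mathbf K_i)\chi_\Lambda(\mathbf p+\mathbf K_{i-1}). \tag{3.2}$$
The matrices $Q_n$, whose indices $\mu_i$ we suppress, are determined by $Q_0=P_-(\mathbf p)$ and
$$\begin{aligned}K_n^0Q_n&-H(\mathbf p+\mathbf K_n)Q_n+Q_nH(\mathbf p)\\&=\alpha^{\mu_n}Q_{n-1}(k_1,\dots,k_{n-1};\mathbf p)-Q_{n-1}(k_2,\dots,k_n;\mathbf p+\mathbf k_1)\,\alpha^{\mu_1}.\end{aligned} \tag{3.3}$$

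With $R(p)=(p^0-H(\mathbf p))^{-1}$, the solution is
$$Q_n=\oint\frac{dp^0}{2\pi i}\,R(p+K_n)\,\alpha^{\mu_n}R(p+K_{n-1})\cdots\alpha^{\mu_1}R(p). \tag{3.4}$$
The contour encloses the poles $-K_i^0-\omega(\mathbf p+\mathbf K_i)$ and excludes the poles $-K_i^0+\omega(\mathbf p+\mathbf K_i)$. To verify (3.3), use $(p^0-H(\mathbf p))R(p)=I$ on the two outer factors. Formula (3.4) defines a smooth function, holomorphic in the $k_i^0$, wherever the two sets of poles are disjoint. This includes a neighbourhood of $k=0$.

Put $\rho_n=\operatorname{tr}(\alpha^{\mu_0}Q_n)$. Let $c_\Lambda$ be the product of cutoffs in (3.2) multiplied by $\chi_\Lambda(\mathbf p)\chi_\Lambda(\mathbf p+\mathbf K_n)$. Let $c'_\Lambda$ be the same product multiplied instead by $\Lambda\partial_\Lambda[\chi_\Lambda(\mathbf p)\chi_\Lambda(\mathbf p+\mathbf K_n)]$. Finally, let $\tau_n$ take the Taylor polynomial of degree $3-n$ at $k=0$, with $\tau_n=0$ for $n\ge4$.

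**Lemma 1.** *Let $c$ be $1$, $c_\Lambda$ or $c'_\Lambda$, and let $\omega=\omega(\mathbf p)$. The following bounds hold, with $C$ depending only on $\chi$.*

*(a) If all $\operatorname{Im}k_i^0\ge\eta>0$, then $|c\rho_n|\le C(2/\eta)^n/n!$.*

*(b) If $\kappa\le\omega/2$, then $|c\rho_n|\le C(2/\omega)^n$. If also $n\le3$, then $|(1-\tau_n)(c\rho_n)|\le C\kappa^{4-n}\omega^{-4}$.*

*(c) For all $k$, $\ |\tau_n(c\rho_n)|\le C\sum_{j=0}^{3-n}\kappa^j\omega^{-n-j}$.*

*Proof:* If $F$ denotes the right hand side of (3.3), then
$$Q_n=-i\int_0^\infty e^{iK_n^0u}\,e^{-iH(\mathbf p+\mathbf K_n)u}\,F\,e^{iH(\mathbf p)u}\,du .$$
Thus $\|Q_n\|\le(2/n\eta)\sup\|Q_{n-1}\|$, which gives (a).

If $\kappa\le\omega/2$, the contour in (3.4) can be taken to be the circle $|p^0+\omega|=\omega$. On this circle $\|R(p)\|\le1/\omega$. Also $R(p+K_i)^{-1}$ differs from $R(p)^{-1}$ by at most $\kappa$ in norm, so $\|R(p+K_i)\|\le2/\omega$. Therefore $\|Q_n\|\le2(2/\omega)^n$.

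Each $k$-derivative of a resolvent adds one more resolvent. A $k$-derivative of a cutoff costs $C/\Lambda$, and vanishes unless some $|\mathbf p+\mathbf K_i|\le2\Lambda$, in which case $\omega\le6\Lambda$. So for $n\le3$ the derivatives of $c\rho_n$ of order $j\le4$ are bounded by $C\omega^{-n-j}$. Taylor's formula now gives (b) and (c). $\square$

### III.2. *The counterterm*

For a kernel $F^{\mu_0\dots\mu_n}(k)$ we write
$$F[B,A]:=2\pi\int F^{\mu_0\dots\mu_n}(k)\,\hat B_{\mu_0}(-K_n)\prod_{i=1}^n\hat A_{\mu_i}(k_i)\,d^4k_i .$$
Let $E_n=\int c_\Lambda\rho_n\,d^3p$ and $E_n'=\int c'_\Lambda\rho_n\,d^3p$. Applying (3.1) to a variation of the potential, and then to a variation of the cutoff, we find
$$i\operatorname{Tr}(P_-S_\Lambda^{-1}\partial_BS_\Lambda)=\sum_{n\ge0}E_n[B,A],\qquad i\operatorname{Tr}(P_-S_\Lambda^{-1}\partial_\Lambda S_\Lambda)=\frac1\Lambda\sum_{n\ge0}E'_n[A,A]. \tag{3.5}$$
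Here $\partial_B$ is the derivative in the direction $B$.

When $n\ge1$ and all $|\operatorname{Re}K_i^0|<m$, the contour in (3.4) can be opened into the imaginary axis. Put $p=(ip_4,\mathbf p)$ and $G(p)=(\gamma^\mu p_\mu-m)^{-1}=R(p)\gamma^0$. Then
$$\rho_n=\int\frac{dp_4}{2\pi}\,I_n,\qquad I_n=\operatorname{tr}\big[\gamma^{\mu_0}G(p+K_n)\gamma^{\mu_n}\cdots\gamma^{\mu_1}G(p)\big]. \tag{3.6}$$

Thus $E_n$ is an absolutely convergent Euclidean loop. Setting $k_0=-K_n$, we read off three properties.

1. A shift of $p$ shows that $E_n$ is invariant under cyclic permutations of the pairs $(k_i,\mu_i)$, $0\le i\le n$. The cyclic permutations of $E'_n$ add up to $\Lambda\partial_\Lambda E_n$.
2. Transposition under the trace, using $\mathcal C\gamma^\mu\mathcal C^{-1}=-(\gamma^\mu)^t$, shows that reversing the order of the pairs $1,\dots,n$ multiplies $E_n$ by $(-1)^{n+1}$. This is Furry's theorem.
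3. For small real $k$, taking adjoints under the trace shows that $\overline{E_n(k)}$ is the reversed loop with momenta $-k_i$.

We define
$$L_\Lambda(A):=\sum_{n=0}^3\frac1{n+1}\,(\tau_nE_n)[A,A]. \tag{3.7}$$
Its kernels are polynomials, so $L_\Lambda$ is the spacetime integral of a polynomial in $A$ and its derivatives. It is real for real $A$, by property 3 and the reality of $E_0$. Property 1 gives
$$\partial_BL_\Lambda=\sum_n(\tau_nE_n)[B,A],\qquad\partial_\Lambda L_\Lambda=\frac1\Lambda\sum_n(\tau_nE'_n)[A,A]. \tag{3.8}$$
By Lemma 1(c), for $\Lambda\ge a$,
$$|L_\Lambda(A)|\le C\,(a\Lambda^3+a^4\log\Lambda). \tag{3.9}$$

The renormalized implementer with cutoff is
$$\mathbf S_\Lambda(A):=e^{iL_\Lambda(A)}\,\Gamma(S_\Lambda(A)). \tag{3.10}$$
It is entire in $A$, and $\mathbf S_\Lambda(\bar A)^\dagger=\mathbf S_\Lambda(A)^{-1}$.

### III.3. *Dependence on the cutoff*

Write $X_\Lambda=S_\Lambda^{-1}\partial_\Lambda S_\Lambda$. The next lemma says that raising a large cutoff creates very few pairs and barely changes the renormalized phase.

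**Lemma 2.** *There are constants $C_0\ge1$ and $C$ such that, for $\Lambda\ge\max(m,2,C_0a)$ and $\epsilon_\Lambda:=C\Lambda^2e^{Ca-w(\Lambda/4)}$,*
$$\|[P_-,X_\Lambda]\|_2\le\epsilon_\Lambda,\qquad\big|\operatorname{Tr}(P_-X_\Lambda)+i\,\partial_\Lambda L_\Lambda\big|\le Ca^5\Lambda^{-2}+\epsilon_\Lambda .$$

*Proof:* We begin with the trace. By (3.5) and (3.8), the quantity to be estimated is
$$-\frac i\Lambda\sum_{n\ge1}\big((1-\tau_n)E'_n\big)[A,A].$$
The function $c'_\Lambda$ vanishes unless $|\mathbf p|\le2\Lambda$ and one of $|\mathbf p|$, $|\mathbf p+\mathbf K_n|$ is at least $\Lambda$.

If $\kappa\le\Lambda/4$, only the shell $3\Lambda/4\le|\mathbf p|\le2\Lambda$ contributes, and Lemma 1(b) applies there. Hence $|(1-\tau_n)E_n'|$ is at most $C\kappa^{4-n}/\Lambda$ for $n\le3$, and at most $C\Lambda^3(3/\Lambda)^n$ for $n\ge4$.

If $\kappa>\Lambda/4$, Lemma 1(c) on the shell $\Lambda\le|\mathbf p|\le2\Lambda$ gives $|\tau_nE_n'|\le C\kappa^{4-n}/\Lambda$. Lemma 1(a) and the subadditivity of $w$ give
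$$|E'_n|\le C\Lambda^3\,\frac{2^n}{n!}\,e^{-w(\Lambda/4)}\prod_{i=1}^ne^{w(|k_i|)} .$$

By (2.3), the integration against the potentials costs at most $(Ca)^{n+1}$. Summing over $n$, we obtain the bound
$$\frac{Ca^4}{\Lambda^2}+Ca\Lambda^2\sum_{n\ge4}\Big(\frac{Ca}\Lambda\Big)^n+C\Lambda^2e^{Ca-w(\Lambda/4)} .$$
For $C_0$ large this proves the second estimate.

For the first estimate we use energy conservation. Put $W_u(t)=e^{iHu}W(t+u)e^{-iHu}$. The term of order $n$ in $W$ of the integrand of (2.1) is
$$i^n\,e^{iHt}\int_{u_n<\dots<u_1<0}\big[W_{u_n}(t),\dots[W_{u_1}(t),\partial_\Lambda W(t)]\dots\big]\,d^nu\ e^{-iHt}.$$
Insert plane waves $k_1,\dots,k_n$ for the factors $W$. There are $2^n$ operator orderings, and the $u$-integral is controlled by $\int e^{u_1+\dots+u_n}d^nu=1/n!$.

Consider the kernel of $(X_\Lambda)_{+-}$ from momentum $\mathbf q$ to momentum $\mathbf p$. The $t$-integration produces a factor $2\pi\hat A(k_0)$, where now
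$$k_0=\big(\omega(\mathbf p)+\omega(\mathbf q),\,\mathbf p-\mathbf q\big)-K_n,\qquad\operatorname{Im}k_0^0=-n .$$
In each ordering, the product of the cutoffs is at most $C/\Lambda$. It vanishes unless $|\mathbf p|,|\mathbf q|\le2\Lambda$ and some momentum along the line has modulus at least $\Lambda$.

That momentum is $\mathbf q$ plus a sum of some of $\mathbf k_0,\dots,\mathbf k_n$. Since $|\mathbf q|\le\omega(\mathbf p)+\omega(\mathbf q)\le\sum_{i=0}^n|k_i^0|$, it follows that $\sum_{i=0}^n|k_i|\ge\Lambda$. By (2.3) and subadditivity, the kernel is therefore bounded by
$$\frac C\Lambda\,e^{-w(\Lambda)}\sum_{n\ge0}\frac{(Ca)^{n+1}}{n!}.$$
It is supported in a set of measure $C\Lambda^6$, so its $L^2$ norm is at most $C\Lambda^2e^{Ca-w(\Lambda)}$. The block $(X_\Lambda)_{-+}$ is treated in the same way. $\square$

## IV. Removal of the cutoff

Put $\delta_\Lambda=\int_\Lambda^\infty\epsilon_\lambda\,d\lambda$, which is finite for both kinds of weight. We call $\Lambda$ *admissible* for $a$ if Lemma 2 applies and $\delta_\Lambda\le e^{-C_1a}$. The constant $C_1$ is chosen large enough to absorb the finitely many factors $e^{Ca}$ that occur below.

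Admissible cutoffs exist for every $a$. For the Gevrey weight, $\delta_\Lambda\le C\exp(Ca-\Lambda^{1/s}/C)$, so one may take
$$\Lambda=Ca^s. \tag{4.1}$$

Fix an admissible $\Lambda$. For $\lambda\ge\Lambda$ put
$$g=S_\Lambda^{-1}S_\lambda,\qquad\Pi=gP_-g^{-1}.$$
Then $\partial_\lambda g=gX_\lambda$ and $\partial_\lambda\Pi=g[X_\lambda,P_-]g^{-1}$. By (2.6) and Lemma 2, $\Pi$ converges in Hilbert–Schmidt norm as $\lambda\to\infty$, and $\|\Pi-P_-\|_2\le e^{Ca}\delta_\Lambda$.

Since $[g,P_-]=(\Pi-P_-)g$ and $[P_-,g^{-1}]=g^{-1}(\Pi-P_-)$, the off-diagonal blocks of $g^{\pm1}$ also have Hilbert–Schmidt norm at most $e^{Ca}\delta_\Lambda$. Now
$$g_{--}(g^{-1})_{--}=I-g_{-+}(g^{-1})_{+-},$$
and similarly with $g$ and $g^{-1}$ interchanged. Hence $g_{--}$ is invertible, with $\|g_{--}^{-1}\|\le e^{Ca}$. The same holds for the strong limit $g_\infty=S_\Lambda^{-1}S(A)$. It follows that
$$T_\lambda:=g_{+-}g_{--}^{-1}=\Pi_{+-}\Pi_{--}^{-1}$$
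satisfies $\|T_\lambda\|_2\le1$ and converges in Hilbert–Schmidt norm to a limit $T_\infty$.

Next let $\phi_\lambda=i(L_\lambda-L_\Lambda)+\log\det g_{--}$, with the continuous branch for which $\phi_\Lambda=0$. Then
$$\partial_\lambda\phi_\lambda=i\,\partial_\lambda L_\lambda+\operatorname{Tr}(P_-X_\lambda)+\operatorname{Tr}\big(g_{--}^{-1}g_{-+}(X_\lambda)_{+-}\big).$$
By Lemma 2, its modulus is at most $Ca^5\lambda^{-2}+2\epsilon_\lambda$. So $\phi_\lambda$ has a limit $\phi_\infty$, and $|\phi_\lambda|\le Ca^4$.

From (2.5) and $S_\lambda=S_\Lambda g$ we obtain the exact identity
$$\mathbf S_\lambda(A)\Omega=e^{\phi_\lambda}\,\mathbf S_\Lambda(A)\,f_{T_\lambda}. \tag{4.2}$$
The right hand side converges in norm as $\lambda\to\infty$. By (2.6) and (3.9),
$$\|\mathbf S_\lambda(A)\Omega\|\le\exp C(a\Lambda^3+a^4\log\Lambda)\qquad\text{for all }\lambda\ge\Lambda. \tag{4.3}$$

**Theorem 1.** *For every complex potential $A$ and every $\Psi\in\mathcal D$, the limit*
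$$\mathbf S(A)\Psi:=\lim_{\lambda\to\infty}\mathbf S_\lambda(A)\Psi$$
*exists and is an entire function of $A$. The operator $\mathbf S(A)$ implements $S(A)$, and extends to a unitary operator when $A$ is real. The renormalized perturbation series*
$$\mathbf S(zA)\Psi=\sum_nz^n\,\mathbf S_{(n)}(A)\Psi$$
*converges in norm for all $z\in\mathbb C$. If $A$ is of Gevrey class $s>1$, then*
$$\|\mathbf S(zA)\Psi\|\le M\exp(M|z|^{3s+1}),\qquad\|\mathbf S_{(n)}(A)\Psi\|\le M^{n+1}(n!)^{-1/(3s+1)}, \tag{4.4}$$
*with $M$ depending on $A$ and $\Psi$.*

*Proof:* For $\Psi=\Omega$, convergence follows from (4.2). For general $\Psi$, move the fields to the left by (2.4), and use the strong convergence of $S_\lambda$ and $(S_\lambda^\dagger)^{-1}$. Each field costs at most a factor $e^{Ca}$ in (4.3). The relations (2.4) pass to the limit.

The functions $\mathbf S_\lambda(A)\Psi$ are entire in $A$. On each ball $\|A\|_w\le a$ they are uniformly bounded for large $\lambda$. By Vitali's theorem the limit is entire, and its Taylor coefficients are the limits of those with cutoff. These coefficients are the terms of the Dyson series with the local counterterm (3.7).

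For real $A$ the limit is an isometry. By (2.4) its range is invariant under the fields, so it is unitary. Finally, (4.1) and (4.3) give the first bound in (4.4), and Cauchy's inequalities give the second. $\square$

We record two consequences of the construction. First, passing to the limit in $\mathbf S_\lambda(\bar A)^\dagger\mathbf S_\lambda(A)=I$ gives
$$\langle\mathbf S(\bar A)\Psi\,|\,\mathbf S(A)\Psi'\rangle=\langle\Psi|\Psi'\rangle\qquad(\Psi,\Psi'\in\mathcal D). \tag{4.5}$$

Second, put $F=(S_\Lambda)_{--}+(S_\Lambda)_{-+}T_\infty$, which differs from the identity by a traceclass operator. Taking the limit in (2.5), we find for the vacuum persistence amplitude:
$$Z(A):=\langle\Omega|\mathbf S(A)\Omega\rangle=e^{iL_\Lambda+\phi_\infty}\det F,\qquad S(A)_{--}=F\,(g_\infty)_{--}. \tag{4.6}$$
All the factors are holomorphic on the ball $\|A\|_w<a$. When $A$ is real and $Z(A)\ne0$, this $Z(A)$ supplies the prefactor in the closed formula (7.12) of Ref. 3.

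## V. Covariance, causality and uniqueness

### V.1. *The vacuum current*

The cutoff breaks both gauge and Lorentz invariance. We recover them by studying the current in the in-vacuum,
$$j_A(B):=i\langle\mathbf S(\bar A)\Omega\,|\,\partial_B\mathbf S(A)\Omega\rangle .$$
It is the limit of the corresponding quantity with cutoff, and the same is true of its Taylor coefficients in $A$. By (3.5) and (3.8), the coefficient of degree $n$ with cutoff has kernel $\int(1-\tau_n)(c_\Lambda\rho_n)\,d^3p$.

On our contour, $\kappa\ge1$ when $n\ge1$. Use Lemma 1(b) where $\omega\ge2\kappa$, and Lemma 1(a) and (c) where $\omega<2\kappa$. The second region is empty unless $m<2\kappa$, and then contributes at most $C\kappa^3(1+\log(2\kappa/m))$. Altogether, for $c=1$ or $c_\Lambda$,
$$\int|(1-\tau_n)(c\rho_n)|\,d^3p\le C_n\kappa^5\times\begin{cases}1/m,&m\ge1,\\ 1+\log(1/m),&m\le1,\end{cases} \tag{5.1}$$
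with $C_n$ independent of $m$ and $\Lambda$. The majorants do not depend on $\Lambda$, so dominated convergence gives
$$j_A(B)=\sum_{n\ge1}J_n[B,A],\qquad J_n(k):=\int(1-\tau_n)\rho_n\,d^3p. \tag{5.2}$$

The same bounds apply on $\operatorname{Im}k_i^0\ge\eta>0$. Hence $J_n$ is holomorphic in the $k_i^0$ on the upper half-planes, continuous in the $\mathbf k_i$, and polynomially bounded. In particular, the height of the contour is immaterial.

Put $A^\lambda(x)=\lambda A(\lambda x)$. A change of variables shows that $J_n[A^\lambda,A^\lambda]$ at mass $m$ equals $J_n[A,A]$ at mass $m/\lambda$. Thus (5.1) yields
$$J_n[A^\lambda,A^\lambda]=O(\log\lambda)\quad(\lambda\to\infty),\qquad J_n[A^\lambda,A^\lambda]=O(\lambda)\quad(\lambda\to0). \tag{5.3}$$

**Lemma 3.** *The current is invariant under the connected Poincaré group. It is conserved: $j_A(\partial\varphi)=0$ for $\varphi\in C_c^\infty(\mathbb R^4)$. Moreover, $j_{-A}(-B)=j_A(B)$.*

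*Proof:* Translation invariance is evident. For purely imaginary $k_i^0$, (3.6) gives
$$J_n=\frac1{2\pi}\int(1-\tau_n)I_n\,d^4p. \tag{5.4}$$
The integrand and its $k$-derivatives are $O(|p|^{-5})$. So (5.4) defines a smooth function of the Euclidean momenta, covariant under $SO(4)$.

Infinitesimally, this covariance is a system of first-order differential equations with polynomial coefficients. Its complex linear span contains the equations expressing Lorentz covariance. After smearing in the $\mathbf k_i$, each equation is holomorphic in the $k_i^0$, and it holds on the positive imaginary axes. It therefore holds on the upper half-planes. Integration by parts along the contour shows that $J_n[B,A]$ is Lorentz invariant.

For conservation, again take Euclidean momenta, and put
$$D(p;k)=\operatorname{tr}[\gamma^{\mu_n}G(p+K_{n-1})\cdots\gamma^{\mu_1}G(p)].$$
Contract $I_n$ with $(K_n)_{\mu_0}$, using $\gamma^\mu(K_n)_\mu=G(p+K_n)^{-1}-G(p)^{-1}$, and sum over the cyclic permutations of $1,\dots,n$. The result is the corresponding sum of the differences $D(p;k)-D(p+k_n;k)$.

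Differentiate $\max(5-n,0)$ times in $k$. This removes the subtraction in (5.4), and every remaining term is $O(|p|^{-5})$. The terms without $p$-derivatives cancel after a shift of $p$, and those with $p$-derivatives integrate to zero. The derivatives of order at most $4-n$ vanish at $k=0$, by the subtraction. Hence the symmetrized contraction of $J_n$ with $K_n$ vanishes. Analytic continuation in the $k_i^0$ gives $J_n[\partial\varphi,A]=0$.

Finally, property 2 of Section III.2 passes to $J_n$ in the limit, and then to the upper half-planes. Thus $J_n[B,A]=0$ for even $n$. $\square$

### V.2. *Symmetries and causality*

For the rest of this section potentials are real. By a *lift* we mean a family of unitary implementers $\mathbf S'(A)$ of $S(A)$, with $\mathbf S'(0)=I$, such that $\mathbf S'(A)\Omega$ is real-analytic on each space of potentials with support in a fixed compact set.

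Any lift has the form $\mathbf S'=e^{i\vartheta}\mathbf S$, with $\vartheta$ real-analytic and $\vartheta(0)=0$. Its current is
$$j'_A(B)=j_A(B)-\partial_B\vartheta(A). \tag{5.5}$$
So a lift is determined by its current. In particular, (5.2) shows that $\mathbf S$ does not depend on $\chi$.

**Theorem 2.** *The lift $\mathbf S$ is covariant under the connected Poincaré group and under charge conjugation. It is gauge invariant: $\mathbf S(A+\partial\varphi)=\mathbf S(A)$ for real $\varphi\in C_c^\infty(\mathbb R^4)$. It is also causal:*
$$\mathbf S(A+B+B')=\mathbf S(A+B)\,\mathbf S(A)^{-1}\,\mathbf S(A+B') \tag{5.6}$$
*for every $A$, whenever the support of $B$ does not meet the causal past of the support of $B'$.*

*Proof:* Let $\mathbf U$ be the vacuum-preserving unitary operator of a Poincaré transformation or of charge conjugation, and let $A\mapsto A'$ be the action on potentials. By covariance of the Dirac equation, $\mathbf U^{-1}\mathbf S(A')\mathbf U$ is a lift. By Lemma 3 its current is $j$, so it equals $\mathbf S$.

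Since $S(A+u\,\partial\varphi)=S(A)$, the operators $\mathbf S(A+u\,\partial\varphi)$ differ from $\mathbf S(A)$ by a phase. Its $u$-derivative is $-j_{A+u\partial\varphi}(\partial\varphi)=0$. This proves gauge invariance.

Suppose now that a plane $t=t_0$ separates the supports, with $B$ in its future and $B'$ in its past. Splitting the propagators at $t_0$ shows that $S_\Lambda$ satisfies (5.6). So does $e^{iL_\Lambda}$, because $L_\Lambda$ is local and the supports are disjoint. Hence $\mathbf S_\Lambda$ satisfies (5.6). Unitaries that converge strongly to a unitary have strongly convergent inverses, so $\mathbf S$ satisfies it too. By covariance, any spacelike plane will serve in place of $t=t_0$.

Now (5.6) says that $\mathbf S(A)^{-1}\mathbf S(A+B')$ is unchanged when $B$ is added to $A$. Its validity for all $A$ is preserved under sums in $B$ and under sums in $B'$. If $x$ is not in the causal past of $y$, some spacelike plane has $x$ strictly in its future and $y$ strictly in its past. Finite partitions of unity therefore reduce the general case to the one already proved. $\square$

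### V.3. *Uniqueness*

Let $j'^{(n)}$ denote the term of degree $n\ge0$ in the current of a lift. We consider two normalization conditions, required for all $n$ and $A$:

- **(UV)** $\ j'^{(n)}_{A^\lambda}(A^\lambda)=o(\lambda)$ as $\lambda\to\infty$;
- **(IR)** $\ j'^{(n)}_{A^\lambda}(A^\lambda)\to0$ as $\lambda\to0$.

The first excludes counterterms of dimension greater than four. The second says that the vacuum does not respond to very slowly varying fields. By (5.3), $\mathbf S$ satisfies both.

**Theorem 3.** *The only causal, translation covariant lift satisfying* (UV) *and* (IR) *is $\mathbf S$. The causal, Poincaré covariant, gauge invariant lifts satisfying* (UV) *are exactly*
$$\exp\Big(ic_0\int F_{\mu\nu}F^{\mu\nu}\,d^4x\Big)\,\mathbf S(A),\qquad c_0\in\mathbb R,$$
*where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$.*

*Proof:* Let $e^{i\vartheta}\mathbf S$ be causal and translation covariant. By the kernel theorem, the Taylor terms $\vartheta_N$ of $\vartheta$ are given by symmetric distributions on $(\mathbb R^4)^N$. Causality and continuity give
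$$\vartheta(A+B+B')-\vartheta(A+B)-\vartheta(A+B')+\vartheta(A)=0$$
for $B,B'$ as in Theorem 2. Hence $\vartheta_N(B,B',\,\cdot\,,\dots,\cdot\,)=0$.

Of two distinct points, at least one lies outside the causal past of the other. So $\vartheta_N$ is supported on the total diagonal. By translation invariance, it is the integral of a polynomial in $A$ and its derivatives, with constant coefficients.

The part of $\vartheta_N$ with $q$ derivatives scales as $\lambda^{N+q-4}$ under $A\mapsto A^\lambda$. By (5.3) and (5.5), condition (UV) removes the parts with $N+q>4$, and condition (IR) removes the others. Analyticity along rays then gives $\vartheta=0$.

For the second assertion, only parts with $N+q\le4$ remain, and $\vartheta$ is Lorentz and gauge invariant. Lorentz invariance excludes $N=1$. Gauge invariance makes the polynomial kernel of $\vartheta_N$ transverse in each momentum. Differentiating this condition shows that the kernel vanishes when that momentum is zero.

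For $N\ge3$, two of the momenta are independent, so a nonzero kernel would have degree at least $2$. This contradicts $N+q\le4$. For $N=2$, the only transverse covariant kernels of degree at most $2$ are the multiples of $k^2g^{\mu\nu}-k^\mu k^\nu$. These give $\int F_{\mu\nu}F^{\mu\nu}$, which is compatible with all the stated conditions. $\square$

## VI. The vacuum amplitude as a canonical product

By (4.6), the zeros $z_j$ of $Z(zA)$ are precisely the complex couplings at which $S(zA)_{--}$ fails to be invertible. Since $(g_\infty)_{--}$ is holomorphic and invertible, the order of a zero equals the trace of the residue of $S_{--}^{-1}\partial_zS_{--}$. This is the multiplicity of a characteristic value in the sense of Gohberg and Sigal.$^{20}$ Thus the zeros and their multiplicities are determined by the one-particle Dirac equation alone.

Charge conjugation gives $Z(-A)=Z(A)$. Write $\log Z(zA)=\sum_{n\ge2}\Theta_nz^n$ near $z=0$; only even $n$ occur.

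**Theorem 4.** *Let $A$ be of Gevrey class $s>1$, and let $q$ be the integer part of $3s+1$. Then $Z(zA)$ has $O(r^{3s+1})$ zeros in $|z|\le r$, and*
$$Z(zA)=\exp\Big(\sum_{n\le q}\Theta_nz^n\Big)\prod_j\Big(1-\frac z{z_j}\Big)\exp\Big(\sum_{n=1}^q\frac{z^n}{n\,z_j^n}\Big) \tag{6.1}$$
*for all $z\in\mathbb C$. For $n>q$ one has $\Theta_n=-\frac1n\sum_jz_j^{-n}$.*

*Proof:* By (4.4), $|Z(zA)|\le M\exp(M|z|^{3s+1})$. Jensen's formula gives the bound on the number of zeros. Hadamard's factorization theorem gives (6.1) with some polynomial of degree at most $q$ in the first exponent. The logarithm of the product is $-\sum_{n>q}z^n\sum_jz_j^{-n}/n$ near the origin. This identifies both the polynomial and the higher coefficients. $\square$

If $1<s<5/3$, then $q\le5$, and the formula simplifies to
$$Z(A)=e^{\Theta_2+\Theta_4}\,{\prod_j}'\,(1-z_j^{-2})\exp\big(z_j^{-2}+\tfrac12z_j^{-4}\big), \tag{6.2}$$
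where the product takes one zero from each pair $\pm z_j$. For such potentials, of any strength, the full phase is determined by the two-photon and four-photon terms together with the one-particle data $z_j$.

For every smooth potential, the series for the effective action $-i\log Z(zA)$ has radius of convergence $\min_j|z_j|$, taken as infinite if there are no zeros. The series for the amplitudes themselves converge everywhere, by Theorem 1.

## VII. The order of growth is exact

The exponent $3s+1$ has a simple origin. A potential of class $s$ can create pairs of energy $\lambda$ with amplitude about $\exp(-\lambda^{1/s})$. A coupling $iy$ can amplify them by $e^y$. This affects about $\lambda^3\sim y^{3s}$ modes, and each contributes about $y$ to the logarithm of the norm. We now turn this count into a proof.

**Theorem 5.** *Fix the ball $\mathcal O$ and, in (a), the weight $w$.*

*(a) For all real $A\in\mathcal G_s$ outside a meagre set, the entire function $z\mapsto\mathbf S(zA)\Omega$ has order exactly $3s+1$.*

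*(b) For all real smooth $A$ supported in $\mathcal O$, outside a meagre set in the $C^\infty$ topology, it has infinite order.*

### VII.1. *Two preliminary lemmas*

The first lemma is a category argument of a kind familiar in the theory of entire functions of several variables.$^{21}$

**Lemma 4.** *If (a) fails, there are $\nu<3s+1$ and $C$ such that*
$$\|\mathbf S(A)\Omega\|\le\exp C(1+\|A\|)^\nu \tag{7.1}$$
*for all complex $A\in\mathcal G_s$, with $\|A\|=\|A\|_w$. If (b) fails, (7.1) holds for all complex smooth $A$ supported in $\mathcal O$, with some finite $\nu$ and some $C^N$ norm.*

*Proof:* The order never exceeds $3s+1$ on $\mathcal G_s$. So in either case the exceptional potentials lie in a countable union of closed sets
$$\{A:\|\mathbf S_{(n)}(A)\Omega\|\le M^nn^{-n/\nu}\text{ for all }n\ge1\},$$
with $M$ an integer and $\nu$ a positive rational, less than $3s+1$ in case (a). If the union is not meagre, one of these sets contains a ball, for a norm of the stated kind, about some real $A_0$.

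For real $B$, the polynomial $u\mapsto\mathbf S_{(n)}(A_0+uB)\Omega$ has leading coefficient $\mathbf S_{(n)}(B)\Omega$. By Chebyshev's inequality, this is at most $2^n$ times the maximum of the polynomial on $[-1,1]$. Hence
$$\|\mathbf S_{(n)}(B)\Omega\|\le(C\|B\|)^nn^{-n/\nu}.$$
A polynomial of degree $n$ has modulus at $u=i$ at most $(1+\sqrt2)^n$ times its maximum on $[-1,1]$. Applied to $\mathbf S_{(n)}(B+uB')\Omega$, this extends the bound to complex potentials, with a larger $C$. Summation over $n$ gives (7.1). $\square$

**Lemma 5.** *For any complex potential $A$ and any unit vectors $f_1,\dots,f_n,g_1,\dots,g_n\in\mathcal H$,*
$$\|\mathbf S(A)\Omega\|\,\|\mathbf S(\bar A)\Omega\|\ge\big|\det\langle f_i|S(A)P_+S(A)^{-1}g_j\rangle\big| .$$

*Proof:* The operator $\psi(f_n)\cdots\psi(f_1)\psi^\dagger(g_1)\cdots\psi^\dagger(g_n)$ has norm at most $1$. By (2.4), (4.5) and Wick's theorem, its matrix element between $\mathbf S(\bar A)\Omega$ and $\mathbf S(A)\Omega$ is the determinant shown. $\square$

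### VII.2. *Creating and amplifying many pairs*

We construct potentials that violate (7.1). Since $m$ and $r_0$ are arbitrary, we may choose the unit of length so that $\ell=10$. All the fixed bump functions below are real, and in case (a) they are taken in a Gevrey class $s'<s$.

Let $\Delta$ be the cube of side $1/2$ centred at the origin of $\mathbb R^3$. Put $\mathbf e=(0,0,1)$ and $\Delta_\pm=\Delta\pm\mathbf e$.

**The amplifier.** Let $A^{\rm amp}$ have only a time component, equal to $\theta_0(t)\theta_1(\mathbf x)$. Here $\theta_0$ is supported in $|t|\le1/4$ and has integral $1$. The function $\theta_1$ is supported in $|\mathbf x|\le3$, and equals $\pm1$ within distance $1/4$ of $\Delta_\pm$.

Free solutions propagate with speed at most $1$. So the interaction-picture perturbation acts as the scalar $\pm\theta_0(t)$ on spinors supported in $\Delta_\pm$. For $f$ supported in $\Delta_+$, $g$ supported in $\Delta_-$, and $y>0$, it follows that
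$$S(iyA^{\rm amp})^\dagger f=e^yf,\qquad S(iyA^{\rm amp})^{-1}g=e^yg. \tag{7.2}$$

**The source.** Let $h$ be a real Schwartz function whose transform $\hat h(E)=\int h(t)e^{iEt}dt$ has compact support and equals $1$ on $[-3,3]$. Let $\theta_2(x)$ be supported in $\{|t+1|\le1/2,\ |\mathbf x|\le3\}$, and equal to $1$ on $\{|t+1|\le1/4,\ |\mathbf x|\le2\}$. For large $\lambda$, let $B_\lambda$ have only the component
$$(B_\lambda)_1=\theta_2(x)\,\lambda h(\lambda(t+1)).$$
This is a superposition, of total weight $O(\lambda)$, of functions $e^{-iEt}\theta_2$ with $|E|\le C\lambda$. Therefore
$$\|B_\lambda\|_w\le e^{C\lambda^{1/s}},\qquad\|B_\lambda\|_{C^N}\le C\lambda^{N+1},\qquad\int\|V_{B_\lambda}(t)\|\,dt\le C. \tag{7.3}$$
Put $Y=-i\int\widetilde V_{B_\lambda}(t)\,dt$. Then $\|Y\|\le C$, and uniformly in $\lambda$,
$$S(\varepsilon B_\lambda)P_+S(\varepsilon B_\lambda)^{-1}=P_++\varepsilon[Y,P_+]+O(\varepsilon^2). \tag{7.4}$$

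**The modes.** Let $\xi$ range over the points of $4\pi\mathbb Z^3$ such that $\lambda/2\le|\xi|\le\lambda$ and $\mathbf v:=\xi/|\xi|$ satisfies $|\mathbf v-\mathbf e|\le1/10$. Their number $\mathcal N$ is at least $\lambda^3/C$.

From $P_+(\xi)\alpha^1P_+(\xi)=(\xi_1/\omega)P_+(\xi)$ we get $\|P_+(\xi)\alpha^1P_-(\xi)\|^2=1-\xi_1^2/\omega^2$. We can thus choose unit spinors $u_\pm$ in the ranges of $P_\pm(\xi)$ with $|u_+^\dagger\alpha^1u_-|\ge0.99$. Put
$$f_\xi=|\Delta|^{-1/2}e^{i\xi\cdot\mathbf x}u_+1_{\Delta_+},\qquad g_\xi=|\Delta|^{-1/2}e^{i\xi\cdot\mathbf x}u_-1_{\Delta_-}.$$
Each of these two families is orthonormal.

As $\lambda\to\infty$, we have $P_\pm(\xi+\mathbf q)-P_\pm(\xi)\to0$ and $\omega(\xi+\mathbf q)-\omega(\xi)-\mathbf v\cdot\mathbf q\to0$, locally uniformly in $\mathbf q$. By Plancherel's theorem, $P_-f_\xi\to0$ and $P_+g_\xi\to0$. For the same reason, uniformly in $\xi$ and in $|t|\le2$,
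$$\begin{aligned}e^{-iHt}f_\xi&=|\Delta|^{-1/2}e^{-i\omega(\xi)t+i\xi\cdot\mathbf x}\,u_+1_{\Delta_++t\mathbf v}+o(1),\\ e^{-iHt}g_\xi&=|\Delta|^{-1/2}e^{i\omega(\xi)t+i\xi\cdot\mathbf x}\,u_-1_{\Delta_--t\mathbf v}+o(1),\end{aligned}$$
with errors in $L^2$.

The pulse $B_\lambda$ concentrates at $t=-1$. At that time the two moving cubes overlap in at least the fraction $(3/5)^3$ of their volume, within the region where $\theta_2=1$. Since $\hat h(2\omega(\xi)/\lambda)=1$, we obtain for large $\lambda$:
$$|\langle f_\xi|[Y,P_+]g_\xi\rangle|=|\langle f_\xi|Yg_\xi\rangle|+o(1)\ge1/6 .$$

The $\mathcal N\times\mathcal N$ matrix $\langle f_\xi|[Y,P_+]g_{\xi'}\rangle$ thus has trace norm at least $\mathcal N/6$ and operator norm at most $C$. It must have $2n$ singular values at least $1/12$, for some $n\ge\lambda^3/C$.

Let $\mathcal M(\varepsilon)$ be the matrix of the left hand side of (7.4) between the same two families. For small $\varepsilon>0$, the difference $\mathcal M(\varepsilon)-\mathcal M(0)$ has $2n$ singular values at least $\varepsilon/20$. Ky Fan's inequality for singular values gives
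$$s_{2n-1}\big(\mathcal M(\varepsilon)-\mathcal M(0)\big)\le s_n(\mathcal M(\varepsilon))+s_n(\mathcal M(0)).$$
Hence $s_n(\mathcal M(\varepsilon'))\ge\varepsilon/40$ for $\varepsilon'=\varepsilon$ or for $\varepsilon'=0$.

*Proof of Theorem 5:* Take
$$A=iyA^{\rm amp}+\varepsilon'B_\lambda,\qquad e^y=40/\varepsilon .$$
The amplifier acts after the source, so $S(A)=S(iyA^{\rm amp})S(\varepsilon'B_\lambda)$. Apply Lemma 5 to the first $n$ pairs of singular vectors of $\mathcal M(\varepsilon')$, regarded as combinations of the $f_\xi$ and of the $g_\xi$. By (7.2),
$$\|\mathbf S(A)\Omega\|\,\|\mathbf S(\bar A)\Omega\|\ge(e^{2y}\varepsilon/40)^n=e^{ny}\ge\exp(\lambda^3y/C). \tag{7.5}$$

In case (a), take $\varepsilon=\exp(-C\lambda^{1/s})$, with $C$ as in (7.3). Then $y$ is comparable to $\lambda^{1/s}$, and $\|A\|_w=\|\bar A\|_w\le Cy$. The exponent in (7.5) is at least $y^{3s+1}/C$. As $\lambda\to\infty$, this contradicts (7.1) for every $\nu<3s+1$.

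In case (b), take $\varepsilon=\lambda^{-N-1}$. Then $\|A\|_{C^N}\le C\log\lambda$, while the exponent in (7.5) is at least $\lambda^3/C$. This contradicts (7.1) for every finite $\nu$.

Lemma 4 now gives both assertions. $\square$

Theorem 5 concerns the out-vacuum as a vector. Whether its vacuum component $Z(zA)$ also attains the order $3s+1$ is not decided by this argument.
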